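\documentclass[reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pf}{Pf}

\title{Determinantal representations of invariant plane curves\\ without hyperbolicity}
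\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study real ternary forms with cyclic or dihedral symmetry and their Hermitian determinantal representations by block cyclic weighted shift matrices. Lentzos and Pasley constructed such representations for hyperbolic forms whose degree is the order of the rotation, and Pasley Simon and Vinzant did so for multiples of that order. We remove both hyperbolicity and the restriction on the degree. For every invariant form that does not vanish at the center of rotation, we decide whether a representation exists, with real weights in the dihedral case, and we find all possible signatures. The answer depends only on the topology of the real curve, counted with multiplicities. For an arbitrary finite group of real symmetries, we show that every invariant form of odd degree, and the square of every invariant form of even degree, has an equivariant Hermitian representation.
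\end{abstract}

\section{Introduction}\label{intro}

Let $f\in\R[t,x,y]_d$ be a form of degree $d\ge1$. A \emph{Hermitian pencil} is a matrix
\[ M=M(t,x,y)=tM_0+xM_1+yM_2 \]
with Hermitian coefficients. It is a \emph{determinantal representation} of $f$ if $\det M$ is a nonzero constant multiple of $f$. The subject goes back to Dixon \cite{Dixon}, and Vinnikov \cite{Vinnikov} described the Hermitian representations of smooth real curves. If $M$ is positive definite at $e=(1,0,0)$, then $f$ is \emph{hyperbolic} with respect to $e$: we have $f(e)\neq0$, and $\lambda\mapsto f(p+\lambda e)$ has only real roots for each $p\in\R^3$. Helton and Vinnikov \cite{HV} proved that every hyperbolic form has a definite representation; see also \cite{PV,GKVW,Hanselka}. Definite pencils govern the numerical range of a matrix. Indefinite pencils play the same role for numerical ranges in indefinite inner product spaces \cite{BPT}.

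We are interested in representations that exhibit the symmetry of $f$. Fix $n\ge1$, let $\Phi$ be the rotation by $2\pi/n$ about the $t$-axis, and let $\Lambda(t,x,y)=(t,x,-y)$. Put $C_n=\langle\Phi\rangle$ and $D_n=\langle\Phi,\Lambda\rangle$. Unless stated otherwise,
\[ (\Gamma,\K)=(C_n,\C)\qquad\text{or}\qquad(\Gamma,\K)=(D_n,\R). \]

\begin{definition}
A matrix $A\in\K^{d\times d}$ is a \emph{block cyclic weighted shift} if $A_{jk}=0$ unless $k-j\equiv1\pmod n$. As in \cite{PSV}, the set of these matrices is $\mathcal C_\K(n,d)$. A \emph{sign matrix} is a diagonal matrix $J$ with diagonal entries $\pm1$. With $\Re(A)=\frac{A+A^*}{2}$ and $\Im(A)=\frac{A-A^*}{2i}$, we set
\[ M_{J,A}=tJ+x\Re(A)+y\Im(A),\qquad f_{J,A}=\det J\cdot\det M_{J,A}. \]
\end{definition}

For $d=n$ these are the cyclic weighted shifts $S(a_1,\dots,a_n)$, with $a_j$ in position $(j,j+1)$ modulo $n$. The form $f_{J,A}$ is $\Gamma$-invariant and equals $1$ at $e$. Chien and Nakazato \cite{CN13,CN15} asked about the converse for hyperbolic forms. Lentzos and Pasley \cite{LP} proved that every hyperbolic $\Gamma$-invariant $f$ of degree $d=n$ with $f(e)=1$ equals $f_{I,A}$ for some $A\in\mathcal C_\K(n,n)$. Pasley Simon and Vinzant \cite{PSV} extended this to all $d$ divisible by $n$. Both papers treat smooth curves first and then take a limit. The limit exists because definite representations stay bounded, and no such bound is available for indefinite ones.

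Our main theorem needs neither hyperbolicity nor a condition on $d$. We state it in terms of the zero set of $f$ on the unit sphere.

\begin{definition}
A \emph{region} of $f$ is a connected component of $\{f\ne0\}$ in the unit sphere of $\R^3$. A \emph{wall point} is a zero of $f$ on the sphere at which the squarefree part of $f$ has nonzero gradient. Its \emph{multiplicity} is the order of vanishing of $f$ there. The \emph{depth} $\delta(f)$ is the least number of wall points, counted with multiplicity, on a path from $e$ to $-e$ that avoids all other zeros of $f$. A region $R$ is \emph{neutral} if $-R=gR$ for some $g\in\Gamma$.
\end{definition}

All but finitely many zeros on the sphere are wall points. We have $\delta(f)\equiv d\pmod 2$, and a general meridian shows that $\delta(f)\le d$. If $d$ is odd, then $f$ has opposite signs on $R$ and $-R$, so no region is neutral.

\begin{theorem}\label{main}
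Let $f\in\R[t,x,y]_d$ be $\Gamma$-invariant with $f(1,0,0)=1$, and let $s\in\Z$. There exist $A\in\mathcal C_\K(n,d)$ and a sign matrix $J$ of trace $s$ with $f=f_{J,A}$ if and only if
\begin{itemize}
\item[a.] $s\equiv d\pmod 2$ and $|s|\le\delta(f)$, and
\item[b.] $(-1)^{s/2}f>0$ on every neutral region.
\end{itemize}
\end{theorem}

The curve may be singular, reducible or nonreduced. We prove more in Theorem \ref{realize}, which prescribes the signature of the pencil on all regions at once.

\begin{corollary}\label{cor}
Let $f$ be as in Theorem \ref{main}, and consider representations $f=f_{J,A}$ with $A\in\mathcal C_\K(n,d)$.
\begin{itemize}
\item[a.] If $d$ is odd, or if $\Gamma=C_n$ with $n$ odd, a representation exists.
\item[b.] If $n$ is even, one exists if and only if $f(0,x,y)$ does not take both signs.
\item[c.] One exists with $J=I$ if and only if $f$ is hyperbolic with respect to $e$.
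\end{itemize}
When a representation exists in case (a) or (b), the least possible number of negative entries of $J$ is $(d-\delta(f))/2$.
\end{corollary}

Part (c) contains the theorems of \cite{LP} and \cite{PSV}. Lentzos and Pasley also proposed the study of other finite groups. Every finite subgroup of $\mathrm{GL}_3(\R)$ is conjugate to a subgroup $\Gamma$ of $\mathrm O(3)$. Call a Hermitian pencil \emph{$\Gamma$-equivariant} if
\begin{equation}\label{equi}
M(gp)=U_gM(p)U_g^{-1}\qquad(g\in\Gamma,\ p\in\R^3)
\end{equation}
for an action $g\mapsto U_g$ that is unitary when $\det g=1$ and antiunitary when $\det g=-1$. The pencils $M_{J,A}$ have this property for $C_n$ and $D_n$, by Lemma \ref{shift}.

\begin{theorem}\label{groups}
Let $\Gamma$ be any finite subgroup of $\mathrm O(3)$, and let $f\in\R[t,x,y]_d$ be $\Gamma$-invariant.
\begin{itemize}
\item[a.] If $d$ is odd, then $f=\det M$ for a $\Gamma$-equivariant Hermitian pencil of size $d$.
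\item[b.] If $d$ is even, then $f^2=\det M$ for a $\Gamma$-equivariant Hermitian pencil of size $2d$. In general $f$ itself has no equivariant representation.
\end{itemize}
\end{theorem}

Our construction starts from an idea of Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite{GKVW}, who make a companion matrix Hermitian by factoring a positive Hermite matrix. Scaled trace forms and unimodular lattices were used for definite representations by Hanselka \cite{Hanselka}. In our setting the Hermite matrix is indefinite and need not factor. We first remove its zeros on the unit circle, and then perturb it, without changing the curve, so that it does factor.

Section \ref{cov} introduces signature functions and reduces Theorem \ref{main} to Theorem \ref{realize}. Section \ref{prereq} collects the tools we need. We treat the semidefinite factors of $f$ in Section \ref{semi} and the remaining factors in Section \ref{indef}. Section \ref{dihedral} contains the proof of Corollary \ref{cor} and examples, and Section \ref{other} the proof of Theorem \ref{groups}.

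\section{Signature Functions and a Change of Variables}\label{cov}

Put $u=x+iy$, $v=x-iy$, $\omega=e^{2\pi i/n}$ and $\Omega=\diag(1,\omega,\dots,\omega^{d-1})$. Then $\Phi$ multiplies $u$ by $\omega$ and $v$ by $\omega^{-1}$, and $\Lambda$ exchanges $u$ and $v$. We call a Hermitian pencil $M$ a \emph{shift pencil} if $M(\Phi p)=\Omega M(p)\Omega^{-1}$ and, when $\Gamma=D_n$, also $M(\Lambda p)=\overline{M(p)}$. A direct sum of shift pencils is a shift pencil.

\begin{lemma}\label{shift}
Each $M_{J,A}$ with $A\in\mathcal C_\K(n,d)$ is a shift pencil. Conversely, each shift pencil with $M(e)$ invertible is congruent to one of this form.
\end{lemma}

\begin{proof}
Write $M=tJ_0+\frac u2A^*+\frac v2A$. It is a shift pencil exactly when $J_0$ and $A$ have entries in $\K$, $J_0$ commutes with $\Omega$, and $\Omega A\Omega^{-1}=\omega^{-1}A$. The conditions on $A$ say that $A\in\mathcal C_\K(n,d)$. If $J_0$ is invertible, a congruence over $\K$ on each eigenspace of $\Omega$ turns it into a sign matrix.
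\end{proof}

The signature $\sig H$ of a Hermitian matrix is the number of its positive eigenvalues minus the number of its negative ones.

\begin{definition}
A \emph{signature function} for $f$ is an integer valued function $\sigma$ on the regions such that $\sigma(-R)=-\sigma(R)$ and
\begin{equation}\label{jump}
\tfrac12\big(\sigma(R)-\sigma(R')\big)\in\{-m,-m+2,\dots,m\}
\end{equation}
whenever $R$ and $R'$ lie on the two sides of a wall point of multiplicity $m$.
\end{definition}

We also regard $\sigma$ as a function on $\{f\neq0\}\subset\R^3$ that is constant on rays. If $f(e)=1$, then \eqref{jump} gives
\begin{equation}\label{parity}
\sgn f(p)=(-1)^{(\sigma(e)-\sigma(p))/2}.
\end{equation}

\begin{lemma}\label{necessary}
If a shift pencil $M$ represents $f$, then $\sig M$ is a $\Gamma$-invariant signature function for $f$.
\end{lemma}

\begin{proof}
Only \eqref{jump} needs proof. At a wall point of multiplicity $m$, the kernel of $M$ has dimension at most $m$. So the number of negative eigenvalues changes there by at most $m$. The change is congruent to $m$ modulo $2$, because the sign of $\det M$ is multiplied by $(-1)^m$.
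\end{proof}

The converse is proved in Sections \ref{semi} and \ref{indef}.

\begin{theorem}\label{realize}
Let $f\in\R[t,x,y]_d$ be $\Gamma$-invariant with $f(e)=1$. For every $\Gamma$-invariant signature function $\sigma$ there is a shift pencil $M$ that represents $f$ and has $\sig M=\sigma$.
\end{theorem}

Theorem \ref{main} follows from Lemmas \ref{shift} and \ref{necessary}, Theorem \ref{realize}, and the next proposition. Without symmetry, the proposition is close to Lins' minimax theorem for graphs in the projective plane \cite{Lins}.

\begin{proposition}\label{values}
A $\Gamma$-invariant signature function with $\sigma(e)=s$ exists if and only if conditions (a) and (b) of Theorem \ref{main} hold.
\end{proposition}

\begin{proof}
Suppose $\sigma$ exists. Summing \eqref{jump} along a path from $e$ to $-e$ gives (a). On a neutral region $\sigma=0$, so \eqref{parity} gives (b).

Conversely, join two regions by an edge of length $m$ when they share a wall point of multiplicity $m$. Let $\dist$ be the distance in this connected graph, and let $R_\pm$ be the region of $\pm e$. Then $\delta=\delta(f)=\dist(R_+,R_-)$. Put
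\[ \tau(R)=\frac{s}{\delta}\big(\dist(R,R_-)-\dist(R,R_+)\big), \]
with $\tau=0$ if $\delta=0$. This function is odd and $\Gamma$-invariant. It has $\tau(R_+)=s$, and it changes by at most $2m$ along an edge of length $m$.

Let $\mathcal Z_R=s+4\Z$ if $f>0$ on $R$, and $\mathcal Z_R=s+2+4\Z$ otherwise. Since $s\equiv d\pmod2$, we have $\mathcal Z_{-R}=-\mathcal Z_R$. Let $\sigma(R)$ be the element of $\mathcal Z_R$ nearest to $\tau(R)$, with ties broken toward $0$. This is ambiguous only if $\tau(R)=0$ and $\mathcal Z_R=2+4\Z$. Such an $R$ is not neutral, by (b). Hence the $\Gamma$-orbits of $R$ and $-R$ are distinct, and we put $\sigma=2$ on one and $\sigma=-2$ on the other. Now $\sigma$ is odd and invariant, and $\sigma(e)=s$.

Along an edge of length $m$ we have $\sigma(R)-\sigma(R')\equiv2m\pmod4$. Suppose this difference exceeds $2m$, so that it is at least $2m+4$. Since $|\sigma-\tau|\le2$, we must have $\sigma(R)=\tau(R)+2$, $\sigma(R')=\tau(R')-2$ and $\tau(R)-\tau(R')=2m$. But the rule for ties then gives $\tau(R)\le0\le\tau(R')$, a contradiction. So \eqref{jump} holds.
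\end{proof}

\section{Prerequisites}\label{prereq}

Let $\T$ be the unit circle. We use three classical theorems.

\begin{theorem}[Witt \cite{Witt}]\label{witt}
Let $X$ be a real affine algebraic curve. Suppose signs $\pm1$ are assigned, in a locally constant way, to all but finitely many points of $X(\R)$. Then some real polynomial has the assigned sign at all but finitely many points of $X(\R)$.
\end{theorem}

Witt's theorem gives a rational function with prescribed signs on the smooth projective model of each component. The version above follows on multiplying by the square of a denominator.

\begin{theorem}[Fej\'er--Riesz]\label{FR}
A Laurent polynomial $\sum_{|j|\le m}c_jw^j$ with $c_j\in\K$ that is nonnegative on $\T$ equals $|\phi(w)|^2$ on $\T$ for some $\phi\in\K[w]$ of degree at most $m$.
\end{theorem}

For a matrix function $G$ on $\T$, the Toeplitz operator $\mathcal T_G$ on the Hardy space $H^2(\C^d)$ is multiplication by $G$ followed by orthogonal projection onto $H^2(\C^d)$.

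\begin{theorem}[Gohberg--Krein \cite{GK}]\label{WH}
Let $G:\T\to\mathrm{GL}_d(\C)$ be smooth. Then $\mathcal T_G$ is Fredholm. If $\mathcal T_G$ is invertible, there is a unique factorization $G=Q_-J_0Q$ in which $J_0$ is constant, $Q^{\pm1}$ are continuous on the closed disc and holomorphic inside, $Q_-^{\pm1}$ have the same properties on the exterior including $\infty$, and $Q(0)=Q_-(\infty)=I$.
\end{theorem}

The next lemma is standard first order perturbation theory.

\begin{lemma}\label{schur}
Let $H(\eps)$ be a smooth family of self-adjoint Fredholm operators. Suppose the form defined by $H'(0)$ on $\ker H(0)$ is nondegenerate, of signature $j$. Then $H(\eps)$ is invertible for small $\eps\neq0$. In finite dimension, $\sig H(\eps)-\sig H(-\eps)=2j$ for small $\eps>0$.
\end{lemma}

\begin{proof}
The block of $H(\eps)$ on $(\ker H(0))^\perp$ is invertible near $\eps=0$. Its Schur complement is $\eps$ times the given form, up to $O(\eps^2)$.
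\end{proof}

Finally, we need the angular momentum pencil. Let $\HH_\ell$ be the space of complex harmonic forms of degree $\ell$, with the $L^2$ inner product of the sphere. It has dimension $2\ell+1$. We let $\mathrm O(3)=\mathrm{SO}(3)\times\{\pm I\}$ act on it as follows: a rotation $g$ acts by $U_gh=h\circ g^{-1}$, and $-I$ acts by complex conjugation.

Let $K_\ell(p)$ be the infinitesimal rotation about $p\in\R^3$, acting on $\HH_\ell$. It is real, skew-adjoint and linear in $p$. So $L_\ell=iK_\ell$ is a Hermitian pencil satisfying \eqref{equi} for all of $\mathrm O(3)$. The eigenvalues of $L_\ell(p)$ are $j|p|$ for $-\ell\le j\le\ell$, and hence $\det L_\ell=0$.

Let $\kappa_\ell(p)\in\HH_\ell$ be the real harmonic that represents evaluation at $p$. Its coordinates in an orthonormal basis, as functions of $p$, form a basis of $\HH_\ell$. We have $\kappa_\ell(gp)=\pm U_g\kappa_\ell(p)$, with sign $+$ for rotations. Therefore $\kappa_\ell(p)$ spans $\ker L_\ell(p)$ for $p\ne0$, and its norm is a constant times $|p|^\ell$. It follows that
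\begin{equation}\label{adj}
\adj L_\ell=c_\ell\,\kappa_\ell\kappa_\ell^*\qquad\text{for a real constant }c_\ell\neq0.
\end{equation}

\begin{lemma}\label{products}
Let $\ell'\in\{\ell,\ell-1\}$ with $\ell'\ge0$. Every form of degree $\ell+\ell'$ equals $\kappa_\ell^*N_0\kappa_{\ell'}$ for a constant matrix $N_0$.
\end{lemma}

\begin{proof}
We must show that the products of elements of $\HH_\ell$ and $\HH_{\ell'}$ span $\C[t,x,y]_{\ell+\ell'}$. Their span is rotation invariant, so it is a sum of some of the pairwise inequivalent irreducible summands $|p|^{2r}\HH_{\ell+\ell'-2r}$, $0\le r\le\ell'$. Each summand occurs. Indeed, in the expansion of the product $P_\ell P_{\ell'}$ of Legendre polynomials, every $P_{\ell+\ell'-2r}$ with $0\le r\le\ell'$ has a positive coefficient \cite[Section 6.8]{AAR}.
\end{proof}

If $N$ is a pencil and the form $\kappa_\ell^*N\kappa_\ell$ is real and invariant under a finite group, we may replace $N$ by its Hermitian part and then by its average over the group. This makes $N$ Hermitian and equivariant and leaves the form unchanged.

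\section{The Semidefinite Case}\label{semi}

\begin{proposition}\label{semidef}
Let $f$ be a $\Gamma$-invariant form of degree $d=2\ell+2$ with $f(e)=1$ and $f(0,x,y)\ge0$. Then $f$ is represented by a shift pencil.
\end{proposition}

\begin{proof}
We border $L=L_\ell$ by one row and column and then perturb it. Use the usual basis of spherical harmonics about the $t$-axis. Order it so that the coordinates $\kappa^1,\dots,\kappa^{2\ell+1}$ of $\kappa=\kappa_\ell$ lie in $\R[t,u,v]$ and $\kappa^j$ has weight $j-\ell-1$, where $t,u,v$ have weights $0,1,-1$. In this basis, the equivariant pencils for $C_n$ or $D_n$ are exactly the shift pencils. The entry $L_{jk}$ has weight $j-k$, so at $t=0$ it vanishes unless $|j-k|=1$. At $t=0$ we also have $\kappa^j=0$ for even $j$, while $\kappa^{2r+1}$ is a real multiple of $u^rv^{\ell-r}$. This multiple is nonzero, since a harmonic form that is even in $t$ is determined by its restriction to $t=0$.

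Let $n'=\operatorname{lcm}(2,n)$. At $(t,u,v)=(0,z,z^{-1})$, the form $f$ is a Laurent polynomial in $z^{n'}$ over $\K$. By Theorem \ref{FR} it equals $|\phi(z^{-n'})|^2$ on $\T$, where $\phi\in\K[w]$ and $n'\deg\phi\le d$. Then $a=u^{\ell+1}\phi\big((v/u)^{n'/2}\big)$ is a form in $\K[u,v]$ with
\[ a\circ\Phi=\omega^{\ell+1}a,\qquad |a|^2=f(0,x,y). \]
At $t=0$, each monomial of $a$ is a multiple of some $u\kappa^j$ or $v\kappa^j$ with $j$ odd. So there is a row $b$ of linear forms in $\K[u,v]$, zero in the even positions, with $b\kappa=a$ at $t=0$ and $b_j\circ\Phi=\omega^{d-j}b_j$.

Let $\mathcal N$ be the real space of shift pencils $N$ of size $2\ell+1$ such that $N_{jk}(0,x,y)=0$ unless $j$ and $k$ are both odd. Let $\mathcal F$ be the space of real invariant forms of degree $2\ell+1$. The map $\mathcal N\to\mathcal F$, $N\mapsto\kappa^*N\kappa$, is onto. To see this, use the entries with $j,k$ odd to match a given form at $t=0$, and use Lemma \ref{products} to match the remainder by a pencil $tN_0$. Then take the Hermitian part and average, which preserves the pattern of zeros.

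For $\eps\in\R$ and $N\in\mathcal N$, consider the shift pencil
\[ M=\begin{pmatrix}L+\eps^2N&\eps b^*\\ \eps b&t\end{pmatrix},\qquad
\det M=t\det(L+\eps^2N)-\eps^2\,b\adj(L+\eps^2N)b^*. \]
Set $t=0$ and delete an odd row and an odd column of $L+\eps^2N$. On listing odd indices first, what remains has the form $\left(\begin{smallmatrix}*&B\\B'&0\end{smallmatrix}\right)$, where the $\ell\times\ell$ blocks $B,B'$ come from $L$. Its determinant does not depend on $N$. By \eqref{adj}, we get exactly $\det M=-\eps^2c_\ell|a|^2$ at $t=0$. Therefore
\[ \det M=\eps^2c_\ell\big(t\,\Psi(\eps,N)-f\big) \]
for a polynomial map $\Psi:\R\times\mathcal N\to\mathcal F$, and
\[ \Psi(0,N)=\kappa^*N\kappa+\big(f-|b\kappa|^2\big)/t. \]
This is a surjective affine function of $N$. By the implicit function theorem, $\Psi(\eps,N)=0$ has a solution with $\eps\ne0$. The corresponding $M$ represents $f$.
\end{proof}

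\section{The Indefinite Case}\label{indef}

Until the last proof of this section, we assume that \emph{every real irreducible factor of $f$ takes both signs}. Fix an invariant signature function $\sigma$ and put $s=\sigma(e)$.

Let $F(t,z)$ be $f$ evaluated at $u=z$, $v=z^{-1}$. We identify $(t,z)\in\R\times\T$ with $(t,\Re z,\Im z)\in\R^3$. The map $(t,z)\mapsto[t:z:z^{-1}]$ is a double cover of $\{uv\ne0\}\subset\mathbb P^2(\C)$, and the preimages of real points lie in $\R\times\T$. A real irreducible form that takes both signs is irreducible over $\C$ and has infinitely many real projective zeros. Hence
\begin{equation}\label{dense}
\text{each irreducible component of }\{F=0\}\subset\C\times\C^*\text{ has infinitely many points in }\R\times\T.
\end{equation}
Below, \emph{almost all} means all but finitely many.

We call a matrix function $X(z)$ \emph{compatible} if $X(\omega z)=\Omega X(z)\Omega^{-1}$ and, when $\Gamma=D_n$, also $X(\bar z)=\overline{X(z)}$. For even $n$ we put
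\[ Z=\Omega^{n/2}=\diag(1,-1,1,\dots),\qquad \tilde F(\eta,z)=i^{-d}F(i\eta,z). \]
In that case $F(-t,z)=(-1)^dF(t,z)$, so $\tilde F$ is real on $\R\times\T$. Also $\sigma(-t,z)=-\sigma(t,z)$.

\begin{definition}
A \emph{model} is a pair $(T,G)$ of compatible $d\times d$ matrices of Laurent polynomials in $z$, with $T$ odd and $G$ even, such that:
\begin{enumerate}
\item[(1)] $zT$ is a polynomial, $\det(tI+T)=F$, and $T(z)$ is diagonalizable for almost all $z$.
\item[(2)] $G$ and $GT$ are Hermitian on $\T$, and $\det G\not\equiv0$.
\item[(3)] For almost all $z\in\T$, we have $\sig G(tI+T)=\sigma(t,z)$ for all real $t$ with $F(t,z)\ne0$.
\item[(4)] If $n$ is even, there are constants $c,c'$ such that, for almost all $z\in\T$, we have $\sig ZG(\eta I-iT)=c+c'\sgn\tilde F(\eta,z)$ for all $\eta>0$ with $\tilde F(\eta,z)\neq0$.
\end{enumerate}
\end{definition}

In (4), $Z$ commutes with $G$ and anticommutes with $T$. So $ZG(\eta I-iT)$ is Hermitian, and conjugating by $Z$ shows that its signature is an odd function of $\eta$.

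\begin{lemma}\label{exist}
A model exists.
\end{lemma}

\begin{proof}
Let $t^k$ be the largest power of $t$ dividing $f$. Write $f=h_1h_2\cdots$ with each $h_\nu$ squarefree, invariant and monic in $t$, and with the last $k$ factors equal to $t$. If $n$ is even, the other factors have even degree, because an invariant form of odd degree is then divisible by $t$. We take $T$ and $G$ block diagonal, with one block for each factor.

\emph{The blocks.} Let $h=h_\nu$ have degree $m$, and write $h=t^m+\sum_jc_j(z)t^{m-j}$ at $u=z$, $v=z^{-1}$. Identify $a\in\C^m$ with the polynomial $a(t)=\sum_ja_j(zt)^{m-j}$. Let $T_\nu$ be the matrix of multiplication by $-t$ modulo $h$. It has $-z^{-1}$ on the superdiagonal, $z^{j-1}c_j(z)$ in position $(j,1)$, and zeros elsewhere. So $T$ is compatible and odd, and (1) holds.

Let $\lambda_\nu$ be a real $\Gamma$-invariant polynomial with $\lambda_\nu(-p)=\lambda_\nu(p)$, to be chosen below. Summing over the roots $\theta$ of $h(\cdot,z)$, define
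\[ (G_\nu)_{jl}=z^{j-l}\sum_\theta\lambda_\nu(\theta,z)\,\theta^{2m-j-l}. \]
These are Laurent polynomials, and $G$ is compatible and even. On $\T$,
\begin{equation}\label{trace}
a^*G_\nu b=\sum_\theta\lambda_\nu(\theta,z)\,\overline{a(\bar\theta)}\,b(\theta).
\end{equation}
So $G$ and $GT$ are Hermitian there.

\emph{The signs.} Discard the finitely many $z\in\T$ at which the squarefree part of $f$ has a multiple root in $t$. For the other $z$, a root $\theta$ of $F(\cdot,z)$ of multiplicity $m_\theta$ is a root of exactly $m_\theta$ of the $h_\nu$. For a real root put
\[ j(\theta,z)=\tfrac12\big(\sigma(\theta^+,z)-\sigma(\theta^-,z)\big). \]
If $n$ is even, let $\zeta=(-1)^{(d+s)/2}$, and for roots $\pm i\xi$ with $\xi>0$ put
\[ j(\pm i\xi,z)=\tfrac\zeta2\big(\sgn\tilde F(\xi^+,z)-\sgn\tilde F(\xi^-,z)\big). \]
In both cases $|j|\le m_\theta$ and $j\equiv m_\theta\pmod2$. Among the indices $\nu$ with $h_\nu(\theta,z)=0$, we ask that $\lambda_\nu(\theta,z)$ be positive for the first $(m_\theta+j)/2$ and negative for the rest.

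This can be arranged for almost all $z$. For odd $n$, apply Theorem \ref{witt} to the curve $h_\nu=0$, $x^2+y^2=1$. For even $n$, apply it to the image of that curve under $(t,x,y)\mapsto(t^2,x,y)$, whose real points come from the real and the imaginary roots. The required signs are invariant under $\Gamma$ and $-I$, so we may average $\lambda_\nu$ over $\pm\Gamma$. By \eqref{dense}, $\lambda_\nu$ vanishes on no component of $h_\nu=0$. Hence $\det G\not\equiv0$, and (2) holds.

\emph{The signatures.} In \eqref{trace}, each pair of nonreal roots contributes signature zero. Since $\sigma(\pm\infty,z)=\pm s$, we get
\[ \sig G(tI+T)=\sum_{\theta\in\R}j(\theta,z)\sgn(t-\theta)=\sigma(t,z). \]
This is (3).

Let $n$ be even. On the blocks with $h_\nu\ne t$ we have $(Za)(t)=-a(-t)$. By \eqref{trace}, the form $ZG(\eta I-iT)$ pairs $\theta$ with $-\bar\theta$ there, so only imaginary roots contribute to its signature. For $\eta>0$ these blocks give
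\[ -\sum_{\xi\ne0}j(i\xi,z)\sgn(\eta-\xi)=-2\sum_{0<\xi<\eta}j(i\xi,z)=-\zeta\sgn\tilde F(\eta,z)+\zeta\sgn\tilde F(0^+,z). \]
Put $r=(k+\sigma(0^+,z))/2$. Of the $k$ blocks with $h_\nu=t$, the first $r$ are positive and the others negative, and $Z$ acts on them by $1,-1,1,\dots$. They give
\[ 1-(-1)^r-\tfrac12\big(1-(-1)^k\big). \]
By \eqref{parity},
\[ \sgn\tilde F(0^+,z)=(-1)^{(d-k)/2}\sgn F(0^+,z)=(-1)^{(d-k+s-\sigma(0^+,z))/2}=\zeta(-1)^r. \]
So the terms $(-1)^r$ cancel in the sum of the two contributions, and (4) holds.
\end{proof}

Next we remove the zeros of $\det G$ on the circle. This is an equivariant version of the classical passage to a maximal lattice.

\begin{lemma}\label{unimodular}
There is a model with $G$ invertible on $\T$.
\end{lemma}

\begin{proof}
Let $(T,G)$ be a model with $\det G(z_0)=0$ for some $z_0\in\T$. It suffices to find a model whose determinant has fewer zeros on $\T$, counted with multiplicity.

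Let $D=\ker G(z_0)$ and $T_0=T(z_0)$. Let $\dot G$ be the derivative of $G(z_0e^{i\varphi})$ at $\varphi=0$, and put $[w,w']=w^*\dot Gw'$ on $D$. The identity $GT=T^*G$ and its derivative show that $T_0$ preserves $D$ and is self-adjoint for this form. For even $n$, the matrix $Z$ preserves $D$ and the form, and anticommutes with $T_0$. For odd $n$, the conditions involving $Z$ below are to be ignored.

\emph{Step 1: $T_0$ has an eigenvector $w\in D$ with $[w,w]=[w,Zw]=0$.} If the form is degenerate, take an eigenvector in its radical. So assume it is nondegenerate, and let $D_\mu$ be the generalized eigenspaces of $T_0$ on $D$. Then $D_\mu$ is orthogonal to $D_{\mu'}$ unless $\mu'=\bar\mu$, and $ZD_\mu=D_{-\mu}$.

Let $t$ be real with $F(t,z_0)\ne0$. The Hermitian family $G(tI+T)$ has kernel $D$ at $z_0$, and its derivative on $D$ is the nondegenerate form $[\,\cdot\,,(tI+T_0)\,\cdot\,]$. By (3), its signature is the same on both sides of $z_0$. Lemma \ref{schur} gives
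\[ \sum_{\mu\in\R}\sgn(t+\mu)\,\sig\big([\,\cdot\,,\cdot\,]\big|_{D_\mu}\big)=0. \]
Varying $t$, we see that $[\,\cdot\,,\cdot\,]$ has signature zero on $D_\mu$ for each $\mu\in\R$. The same argument for $ZG$ and $-iT$, using (4), shows that $[\,\cdot\,,Z\,\cdot\,]$ has signature zero on $D_\mu$ for each $\mu\in i\R$.

Fix an eigenvalue $\mu$. For $w\in D_\mu$, the condition $[w,w]=0$ is automatic unless $\mu\in\R$, and $[w,Zw]=0$ is automatic unless $\mu\in i\R$. If $T_0$ is not scalar on $D_\mu$, choose an eigenvector $w=(T_0-\mu)w'$ with $w'\in D_\mu$. Then
\[ [w,w]=(\mu-\bar\mu)[w',w],\qquad [w,Zw]=-(\mu+\bar\mu)[w',Zw], \]
so both conditions hold. Suppose now that $T_0$ is scalar on $D_\mu$. If at most one condition is not automatic, we are done, since a form of signature zero has an isotropic vector. Otherwise $n$ is even and $\mu=0$. The two eigenspaces of $Z$ in $D_0$ are orthogonal, and the sum and the difference of their signatures vanish. An isotropic vector in a nonzero one of them satisfies both conditions.

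\emph{Step 2: an isotropic subspace.} Let $\Delta$ be the finite group of operators on vector functions $a(z)$ generated by
\[ a(z)\mapsto a(-z),\qquad a(z)\mapsto\Omega^{-1}a(\omega z),\qquad\text{and, if }\Gamma=D_n,\quad a(z)\mapsto\overline{a(\bar z)}. \]
Its elements commute with $G$ and commute or anticommute with $T$. Its antilinear elements are involutions. The stabilizer of $z_0$ acts on the value $a(z_0)$. Its linear elements act by $I$ and, for even $n$, by $Z$. An antilinear element of the stabilizer reflects the circle, so it acts by an antiunitary involution $\rho$ with $\rho\dot G=-\dot G\rho$. It follows that
\[ [w,\rho w]=-w^*(\rho\dot Gw)=-(\dot Gw)^*(\rho w)=-[w,\rho w], \]
and so $[w,\rho w]=0$. Hence the orbit of $w$ under the stabilizer spans a nonzero subspace $W\subset D$ on which $[\,\cdot\,,\cdot\,]$ vanishes. It is invariant under $T_0$ and the stabilizer.

\emph{Step 3: a new basis.} Consider the $\C[z]$-module
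\[ \mathcal L=\C[z]^d+\sum_{g\in\Delta}g\big((z-z_0)^{-1}W\big). \]
Its elements have at most simple poles on the orbit of $z_0$, with residue in $W$ at $z_0$. It is invariant under $\Delta$ and $zT$. For $w,w'\in W$ and $z=z_0e^{i\varphi}$, we have $Gw=O(\varphi)$ and $w^*Gw'=O(\varphi^2)$. So for $a,b\in\mathcal L$, the function $a^*Gb$ on $\T$ has no pole at $z_0$. By symmetry it has none on the orbit.

Let $q=\prod(1-z/z_1)$, where $z_1$ runs over the orbit. Then $q\,\C[z]^d\subset q\mathcal L\subset\C[z]^d$. By the Hermite normal form, $q\mathcal L$ has a unique basis whose matrix $P_1$ is upper triangular with $(P_1)_{jj}(0)=1$ and $\deg(P_1)_{jl}<\deg(P_1)_{jj}$ for $l>j$. The matrices $P_1(-z)$, $\Omega^{-1}P_1(\omega z)\Omega$ and, for $D_n$, $\overline{P_1(\bar z)}$ have the same properties. By uniqueness, $P=P_1/q$ is compatible and even.

Now $zP^{-1}TP$ is a polynomial, since $zT$ preserves $\mathcal L$. The matrix $P^*GP$ on $\T$ extends to a rational function without poles in $\C^*$, so it is a Laurent polynomial. Hence $(P^{-1}TP,\,P^*GP)$ is a model; conditions (3) and (4) are preserved because $P$ acts by congruence and commutes with $Z$. Finally, $\det P^{-1}$ is a nonconstant polynomial with all its zeros on $\T$. So $\det(P^*GP)$ has fewer zeros on $\T$ than $\det G$.
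\end{proof}

The operator $\mathcal T_G$ may still have a kernel. We remove it by changing $G$ and keeping $T$.

\begin{lemma}\label{perturb}
Let $(T,G)$ be a model with $G$ invertible on $\T$. There is a smooth, compatible, even matrix function $\Pi$ on $\T$, with $\Pi$ and $\Pi T$ Hermitian, such that $\mathcal T_{G+\eps\Pi}$ is invertible for all small $\eps>0$.
\end{lemma}

\begin{proof}
Choose a finite $\Delta$-invariant set $\Sigma\subset\T$ off which $T$ is diagonalizable and the squarefree part of $f$ has simple roots in $t$. For $z\notin\Sigma$ and a root $\theta$ of $F(\cdot,z)$, let $E_\theta(z)$ be the spectral projection of $T(z)$ for the eigenvalue $-\theta$. Choose a smooth $\Delta$-invariant function $\chi\ge0$ that vanishes near $\Sigma$ but does not vanish identically on any component of $\T\setminus\Sigma$. Put
\[ \Pi=\chi\sum_{\theta\in\R}E_\theta^*E_\theta. \]
This function is smooth, compatible, even and positive semidefinite. Also $\Pi T=-\chi\sum\theta E_\theta^*E_\theta$ is Hermitian.

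By Lemma \ref{schur}, it suffices to show that $\mathcal T_\Pi$ is positive definite on $\ker\mathcal T_G$. Let $a\in\ker\mathcal T_G$. Then $Ga$ has no Fourier coefficients of nonnegative index and only finitely many of negative index. So $a$ is a rational function.

Suppose $\int_\T a^*\Pi a=0$. Then $E_\theta(z)a(z)=0$ for all real roots $\theta$ and all $z$ in a subarc of each component of $\T\setminus\Sigma$. By Lagrange interpolation, $E_\theta(z)a(z)$ is a rational function of $(\theta,z)$ on the curve $F=0$. By \eqref{dense}, each irreducible component of this curve contains a real branch over a whole component of $\T\setminus\Sigma$. So the function has infinitely many zeros on each irreducible component, and it vanishes identically. Summing over all roots $\theta$ gives $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realize} (Indefinite case)]
Take $(T,G)$ and $\Pi$ from Lemmas \ref{unimodular} and \ref{perturb}. Fix $\eps>0$ so small that $G+\eps'\Pi$ is invertible on $\T$ for $0\le\eps'\le\eps$ and $\mathcal T_{G+\eps\Pi}$ is invertible. Theorem \ref{WH} gives $G+\eps\Pi=Q_-J_0Q$. By uniqueness, $Q_-=Q^*$ on $\T$, $J_0$ is Hermitian, and $Q$ and $J_0$ are compatible and even. Consider
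\[ X=J_0QTQ^{-1}=(Q^{-1})^*(G+\eps\Pi)TQ^{-1}. \]
The first expression shows that $X$ has no Fourier coefficients of index less than $-1$. The second shows that $X$ is Hermitian, so it has none of index greater than $1$. As $X$ is odd, $X=\frac12(zA^*+z^{-1}A)$ for a constant matrix $A$.

Since $J_0$ and $X$ are compatible, $M=tJ_0+\frac u2A^*+\frac v2A$ is a shift pencil. On $\R\times\T$ we have
\[ M=J_0Q(tI+T)Q^{-1},\qquad Q^*MQ=(G+\eps\Pi)(tI+T). \]
The first identity gives $\det M=\det J_0\cdot f$. Where $F\neq0$, the matrices $(G+\eps'\Pi)(tI+T)$ are Hermitian and invertible for $0\le\eps'\le\eps$, so they all have the same signature. By (3), $\sig M=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realize} (General case)]
Write $f=f_1f_2$ with $f_1(e)=f_2(e)=1$, where $f_1$ collects the real irreducible factors that take both signs. Both $f_1$ and $f_2$ are invariant. The form $f_2$ is nonnegative and has finitely many zeros on the sphere, so $\sigma$ is a signature function for $f_1$. The indefinite case gives a shift pencil $M_1$ for $f_1$ with signature $\sigma$. Proposition \ref{semidef} gives a shift pencil $M_2$ for $f_2$. Its signature is $0$, because $f_2$ has only one region. Take $M=M_1\oplus M_2$, omitting a summand if its form is constant.
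\end{proof}

This also completes the proof of Theorem \ref{main}.

\section{Cyclic and Dihedral Invariance}\label{dihedral}

\begin{proof}[Proof of Corollary \ref{cor}]
A sign matrix of trace $s$ has $(d-s)/2$ negative entries. So for the existence statements in (a) and (b), and for the last assertion, we must check that $s=\delta=\delta(f)$ satisfies condition (b) of Theorem \ref{main}. For odd $d$ there is nothing to check.

Fix a path from $e$ to $-e$ that realizes $\delta$, and use the notation from the proof of Proposition \ref{values}. A neutral region $R$ has $\dist(R,R_+)=\dist(R,R_-)$. If the path meets $R$, both distances equal $\delta/2$, and so $(-1)^{\delta/2}f>0$ on $R$.

Let $\Gamma=C_n$ with $n$ odd. Since $(-g)^n=-I$ for $g\in\Gamma$, a neutral region satisfies $R=-R$. Either $R$ contains $e$, or it contains a centrally symmetric loop, which winds an odd number of times about the $t$-axis. In both cases the path meets $R$. This proves (a).

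Let $n$ be even. Then $-\Gamma$ contains the reflection $t\mapsto-t$, and all its elements exchange the two hemispheres. So a region is neutral exactly when it meets the equator $t=0$. If $f(0,x,y)$ takes both signs, no $s$ is allowed. If $t$ divides $f$, no region is neutral. In the remaining case $f$ has one sign on all neutral regions. We may choose the wall points of the path off the equator. Then the path meets a neutral region, and that sign is $(-1)^{\delta/2}$. This proves (b).

Finally, let $f$ be hyperbolic. Let $\sigma(p)$ be the number of negative roots of $\lambda\mapsto f(p+\lambda e)$ minus the number of positive roots. This function is odd and invariant, and $\sigma(e)=d$. At a general wall point of multiplicity $m$, a single root of multiplicity $m$ passes through $0$, so \eqref{jump} holds. Theorem \ref{realize} and Lemma \ref{shift} give a representation with $J=I$. The converse holds because Hermitian matrices have real eigenvalues.
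\end{proof}

\begin{example}[Quartic]
By Corollary \ref{cor}(b), the $D_4$-invariant form
\[ f=t^4+c_1t^2uv+c_2(uv)^2+c_0\,\frac{u^4+v^4}{2} \]
is represented by a real cyclic weighted shift exactly when $|c_0|\le|c_2|$. For instance, the real curve of $t^4+3t^2uv-5(uv)^2+2(u^4+v^4)$ is a single oval around $e$, so its depth is $2$. An optimal representation is given by $J=\diag(1,1,1,-1)$ and $A=S(2,2,4,2)$.
\end{example}

\begin{example}[Sextic]
In the plane $t=1$, take three circles of radius $r\in(\sqrt3/2,1)$ centered at the cube roots of unity. Let $f$ be the product of their equations, scaled so that $f(e)=1$. Each circle has depth $0$, so every direct sum of representations of the circles has signature $0$ at $e$. But the three discs overlap and surround the origin, so $\delta(f)=4$. The only neutral region is the one containing the equator, and $f>0$ there. Hence $f=f_{J,A}$ with $A\in\mathcal C_\R(3,6)$ is possible exactly for the traces $0$ and $\pm4$. In particular, one negative entry in $J$ suffices.
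\end{example}

\begin{example}[Real weights can fail]
Let $n$ be odd and $f=(t^2+x^2+y^2)^n-2(\Im u^n)^2$. This form is $D_n$-invariant. It is positive on the great circle $y=0$, so the region of $e$ is neutral. The region of $p=(0,0,1)$ is also neutral for $D_n$, since $\Lambda p=-p$, and $f(p)=-1$. Thus $f$ has a representation with $A\in\mathcal C_\C(n,2n)$ but none with $A\in\mathcal C_\R(n,2n)$. For hyperbolic forms this cannot happen.
\end{example}

\section{Other Finite Groups}\label{other}

In this section $\Gamma$ is any finite subgroup of $\mathrm O(3)$, acting on $\HH_\ell$ as in Section \ref{prereq}.

\begin{proof}[Proof of Theorem \ref{groups}(a)]
Let $d=2\ell+1$. The determinant maps the real space of equivariant Hermitian pencils on $\HH_\ell$ to the space of real invariant forms of degree $d$. It sends $L_\ell$ to $0$. By \eqref{adj}, its derivative there is $N\mapsto c_\ell\,\kappa_\ell^*N\kappa_\ell$, which is onto by Lemma \ref{products} and averaging. So the image contains a neighborhood of $0$. The map is homogeneous, so it is surjective.
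\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}(b)]
Let $d=2\ell$. Then $f$ is invariant under the rotation group $\Gamma'=\{(\det g)g: g\in\Gamma\}$. Use real orthonormal bases of $\HH_\ell$ and $\HH_{\ell-1}$. For a real $\Gamma'$-equivariant pencil $N$ of maps $\HH_{\ell-1}\to\HH_\ell$, put
\[ K_N=\begin{pmatrix}K_\ell&N\\-N^T&K_{\ell-1}\end{pmatrix}. \]
This is a real skew-symmetric pencil of size $2d$. Rotations act with determinant $1$, so $\Pf K_N$ is a $\Gamma'$-invariant form of degree $d$. It vanishes for $N=0$.

For $p\ne0$, the kernel of $K_\ell(p)\oplus K_{\ell-1}(p)$ is spanned by $\kappa_\ell(p)$ and $\kappa_{\ell-1}(p)$. The Pfaffian on its orthogonal complement is $\pm\ell!\,(\ell-1)!\,|p|^{2\ell-1}$. So the derivative of $N\mapsto\Pf K_N$ at $0$ is $N\mapsto c\,\kappa_\ell^TN\kappa_{\ell-1}$ with $c\ne0$; the sign of $c$ is independent of $p$ by continuity. This derivative is onto, by Lemma \ref{products}, taking real parts and averaging. Hence $\Pf K_N=\eps f$ for some $N$ and some $\eps>0$.

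The Hermitian pencil $M=i\eps^{-1/d}K_N$ has determinant $f^2$. It is $\Gamma'$-equivariant and satisfies $M(-p)=\overline{M(p)}$, so it is $\Gamma$-equivariant.

For the last assertion, suppose $\Gamma$ contains a rotation $g$ by $\pi$. On the plane where $gp=-p$, an equivariant pencil is unitarily equivalent to its negative and has signature $0$. Its determinant cannot take both signs there. Thus, for example, $t^4+\Re u^4$ has no $C_4$-equivariant representation.
\end{proof}

\section{Conclusion}

For the cyclic and dihedral groups, the only obstructions to a representation by a block cyclic weighted shift are those seen in the signature of the pencil. The depth of the real curve measures how close to definite such a representation can be, and the hyperbolic forms are the extreme case $\delta(f)=d$.

For the other finite subgroups of $\mathrm O(3)$ our result is less precise. Theorem \ref{groups} does not control the signature, and in even degree it does not decide when the square can be omitted. It is natural to ask whether every invariant signature function is realized for these groups too. The method of Section \ref{indef} needs a point fixed by the group, so it does not apply to the polyhedral groups.

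\end{document}
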